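# One particle spectral weight and Mott plateau of the Hubbard model: bounds uniform in the dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rigorous bounds are derived for the density of states and the electronic density of the single band Hubbard model. Their constants are independent of the volume and of the dimension $D$ once energies are measured in units of $t^*=t\sqrt Z$, where $Z=2D$. At any temperature and doping, the spectral weight inside the gap, at distance $E$ or more from $\pm U/2$, is at most $60\,e^{-E/70t^*}$. At zero temperature and $|\mu|<U/2$, the doping is at most $14\,e^{-(U/2-|\mu|)/5300t^*}$. The Hubbard bands and the Mott plateau therefore form, up to exponentially small corrections, at $U$ of order $t\sqrt Z$. Earlier rigorous results require $U$ of order $Zt$. The scale $t^*$ is shown to be optimal. The bounds do not give a strictly vanishing weight, and their constants are too large for the couplings simulated in three dimensions.

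## I. Introduction

The splitting of the one-particle spectrum into a lower and an upper band is the basic property of the Hubbard model at strong coupling [1]. Ulmke, Scalettar, Nazarenko and Dagotto [2] studied it on the cubic lattice with Quantum Monte Carlo and maximum entropy methods. At half-filling they found a gap bordered by quasiparticle peaks. Upon doping, the chemical potential moved to the top of the lower band, and they saw no new states inside the gap. Their spectra resembled those of the antiferromagnetic $D=\infty$ solution [3,4] at the same value of $U/t^*$. Later cluster and dynamical mean-field calculations refined this picture [5,6].

Rigorous results have come more slowly. The gap is known from the exact solution in one dimension [7]. In higher dimensions it was established only recently by Grover [8]. He proved that for $U>2(1+\sqrt2)Zt$ the ground state remains half filled whenever

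$$|\mu|<\sqrt{(U/2-Zt)^2-2(Zt)^2}.$$

Néel order has been proved for $D\ge3$ at sufficiently large $U/t$ [9]. Away from half-filling, or at finite temperature, the closest results are the prethermalization bounds of Abanin, De Roeck, Ho and Huveneers [10], and the related bounds on operator growth [11]. They suppress processes that transfer an energy $E$ by a factor exponentially small in $E$ divided by a local energy scale. For the hopping term that scale is $Zt$.

The estimates of Refs. [8,10,11] add up the magnitudes of the hopping terms at a site. Since $Zt=\sqrt Z\,t^*$, they become empty when $D$ grows at fixed $U/t^*$. They therefore cannot connect finite and infinite dimensions in the way attempted in Ref. [2]. The retraceable path approximation [12] and dynamical mean-field theory [4] both indicate that the correct scale is $t^*$.

In this paper we prove that $t^*$ is the correct scale. There are two results. The first bounds the weight between the Hubbard bands in every stationary state, so that no assumption about magnetic order, temperature or filling is needed. The second shows that the density stays exponentially close to one until $\mu$ comes within a distance of order $t^*$ of an atomic level. Both follow from a bound on nested commutators in which Fermi statistics replaces $Z$ by $\sqrt Z$ at every order.

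The gain over earlier work is in the dependence on $Z$. We do not prove a strict gap, and Ref. [8] remains the stronger statement where it applies. We obtain nothing useful at $U=8t$ or $12t$ in $D=3$, and we do not resolve the quasiparticle peaks.

## II. Model and Methods

On a finite lattice with $V$ sites, the Hamiltonian is $H=H_0+T$, with

$$
H_0=\frac U2\sum_x(n_x-1)^2,\qquad T=\sum_{x,y,\sigma}t_{xy}c^\dagger_{x\sigma}c_{y\sigma}. \tag{1}
$$

Here $U>0$, and the hopping matrix is real and symmetric with $t_{xx}=0$. Up to a constant, $H_0$ equals $U\sum_x(n_{x\uparrow}-\frac12)(n_{x\downarrow}-\frac12)$. The grand canonical Hamiltonian is $\mathcal K=H-\mu(N_e-V)$, where $N_e$ is the number of electrons. The doping is $\delta=1-\langle N_e\rangle/V$.

Let $|t|$ be the matrix with entries $|t_{xy}|$. The lattice enters only through an energy $\Lambda$ such that

$$
\Big[\sum_y\big((|t|^\ell)_{xy}\big)^2\Big]^{1/2}\le \ell!\,\Lambda^\ell
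\qquad\text{for all $x$ and all $\ell\ge1$}. \tag{2}
$$

For the periodic hypercubic lattice with even side $L\ge4$ and nearest-neighbor hopping $-t$, **one may take $\Lambda=t^*$**. Indeed, the square of the left side of Eq. (2) is the $2\ell$-th moment of $\epsilon_{\bf p}=-2t\sum_i\cos p_i$ over the Brillouin zone. The $D$ terms are independent and symmetric, are bounded by $2t$, and have variance $2t^2$. The $2j$-th moment of each is at most $2^{j-1}(2t^2)^j\le(2j-1)!!\,(2t^2)^j$, which is the Gaussian value. Hence

$$
\overline{\epsilon_{\bf p}^{\,2\ell}}\le(2\ell-1)!!\;t^{*2\ell}\le(\ell!)^2\,t^{*2\ell}. \tag{3}
$$

Frustration is also allowed. With a diagonal next-nearest-neighbor hopping $t'$, the entries of $|t|$ are bounded by those of $tA+|t'|A^2/2$, where $A$ is the adjacency matrix. Expand the $\ell$-th power and use Eq. (3), together with $(2k-1)!!\le2^kk!$ and $(2\ell)!\le4^\ell(\ell!)^2$. This gives $\Lambda=4t\sqrt D+4|t'|D$, which stays finite in the usual $D=\infty$ scaling.

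The hopping in the interaction picture is

$$
T(s)=e^{iH_0s}Te^{-iH_0s}=\sum_{q=-1}^{1}e^{iqUs}\,T_q ,\qquad [H_0,T_q]=qU\,T_q .
$$

Our main tool is the following estimate.

**Commutator bound.** *Let $O_x$ be an operator on site $x$, either even or odd in the fermions, with $\|O_x\|\le1$. For all real $s_1,\dots,s_n$,*

$$
\big\|[T(s_n),\dots[T(s_2),[T(s_1),O_x]]\dots]\big\|\le n!\,(32\Lambda)^n. \tag{4}
$$

*The same bound holds with each $T(s_j)$ replaced by any of the $T_q$.*

The last statement follows from the first, because $T_q$ is the average of $e^{-iqUs}T(s)$ over one period. Organizing nested commutators by their growth histories is standard [10,11]. What is new here, to our knowledge, is the second of the three steps below, in which the sums over sites are kept inside the operator norm.

*Step 1: expansion in trees.* Write $c_\uparrow=(\gamma^1+i\gamma^2)/2$ and $c_\downarrow=(\gamma^3+i\gamma^4)/2$, with Majorana operators of norm one. Then

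$$T=\frac i2\sum_{x,y}t_{xy}(\gamma^1_x\gamma^2_y+\gamma^3_x\gamma^4_y),$$

and therefore

$$
[T,O_x]=\sum_{a=1}^4O^{(a)}_x\sum_yt_{xy}\gamma^{a'}_y . \tag{5}
$$

Here $a'$ is the partner of $a$ in $T$, and $O^{(a)}=\pm\frac i2[\gamma^a,O\}$. The graded commutator $[\cdot,\cdot\}$ is the anticommutator for two odd operators and the commutator otherwise. Each $O^{(a)}$ has norm at most one and parity opposite to that of $O$.

Consider a rooted tree in which the children of every vertex are ordered. Let each vertex carry a single-site operator of definite parity and norm at most one. If the root carries $O$ and has subtrees $1,\dots,k$, define recursively

$$
\Theta_x=O_x\,B^{(1)}_x\cdots B^{(k)}_x,\qquad B^{(i)}_x=\sum_yt_{xy}\,\Theta^{(i)}_y . \tag{6}
$$

We call the operators $B$ *branches*, and we require every branch, at every level, to be odd. The site sums are unrestricted, so different vertices may occupy the same site.

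The commutator with $T$ is a derivation and acts on one vertex at a time. By Eq. (5), at each vertex it produces four trees in which that vertex has a new leaf as its first child. The new branch is odd, and the parities of the old branches are unchanged.

Conjugation by $e^{iH_0s}$ acts separately on each vertex operator and preserves its norm and parity. The same description therefore applies to $T(s)$. The commutator in Eq. (4) is thus a sum over the sequences of $n$ leaf attachments, with $4^n$ tree operators for each sequence.

*Step 2: the norm of a branch.* Let $r_v$ be the number of vertices in the subtree rooted at $v$, including $v$. We claim that a branch with $r$ vertices obeys

$$
\sup_x\|B_x\|\le(2\Lambda)^r\prod_{v\in B}r_v . \tag{7}
$$

The proof is by induction on $r$. We start from $\|B_x\|^2\le\|\{B_x^\dagger,B_x\}\|$. Because $B_x$ is odd, this anticommutator is a graded commutator. This is where Fermi statistics enters.

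For fixed positions of the vertices, $B_x$ is an ordered product of single-site operators. The graded Leibniz rule reads

$$
[X_1\cdots X_k,\,Y_1\cdots Y_l\}=\sum_{i,j}\pm\,X_1\cdots X_{i-1}\,Y_1\cdots Y_{j-1}\,[X_i,Y_j\}\,Y_{j+1}\cdots Y_l\,X_{i+1}\cdots X_k ,
$$

where the signs depend only on parities. Each term selects a vertex $u$ of $B_x^\dagger$ and a vertex $u'$ of $B_x$. The inner bracket vanishes unless $u$ and $u'$ occupy the same site, and its norm is at most two.

Let $\Gamma_u$ be the path from the first vertex of the branch to $u$. It contains $\ell_u$ vertices, and $u$ is reached from $x$ by $\ell_u$ hops. All other vertices belong to side branches attached to $\Gamma_u$. Each side branch is an uninterrupted block of factors, and it remains so in the Leibniz term.

Fix the positions on the two paths and sum over all other positions. This rebuilds the side branches, or their adjoints, as operators. Let $P_u$ be the product of the norms of the side branches of $\Gamma_u$, each maximized over its base site. Taking absolute values only along the two paths, and using the Schwarz inequality and Eq. (2), we find

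$$
\|B_x\|^2\le2\sum_{u,u'}P_uP_{u'}\sum_y(|t|^{\ell_u})_{xy}(|t|^{\ell_{u'}})_{xy}
\le2\Big(\sum_u\ell_u!\,\Lambda^{\ell_u}P_u\Big)^2 .
$$

The induction hypothesis gives $P_u\le(2\Lambda)^{r-\ell_u}\prod_{v\notin\Gamma_u}r_v$. For $r=1$ there are no side branches and this product is empty.

Along $\Gamma_u$ the numbers $r_v$ are distinct positive integers, and the first equals $r$. Thus $\prod_{v\in\Gamma_u}r_v\ge r\,(\ell_u-1)!$, and

$$
\|B_x\|\le(2\Lambda)^r\prod_vr_v\;\cdot\frac{\sqrt2}{r}\sum_u\ell_u2^{-\ell_u}.
$$

The sum has $r$ terms, each at most $1/2$. This proves Eq. (7).

*Step 3: counting.* By Eqs. (6) and (7), a tree with $n$ edges has norm at most $(2\Lambda)^n\prod_{v\ne\rm root}r_v$. A sequence of attachments numbers its non-root vertices in increasing order away from the root, and the numbering determines the sequence. By the hook length formula for forests [13], the number of such numberings is exactly

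$$\frac{n!}{\prod_{v\ne\rm root}r_v}.$$

The two products cancel. There are at most $4^n$ ordered rooted trees with $n$ edges. The total is therefore at most $4^n\cdot4^n\cdot n!\,(2\Lambda)^n$, which is Eq. (4). $\square$

## III. Half-filling

### A. Density of states

Let $\langle\cdot\rangle$ be any state that commutes with $H$, and put $c(s)=e^{iHs}c_{x\sigma}e^{-iHs}$. The local density of states is the probability measure defined by

$$
\langle\{c(s),c^\dagger_{x\sigma}\}\rangle=\int e^{-i\omega s}N(\omega)\,d\omega .
$$

Frequencies are measured from the center of the atomic gap, so that the Fermi level of a Gibbs state lies at $\omega=\mu$. Half-filling is not used in the following statement, and we return to the doped case in Sec. IV.

**Result 1.** *For every stationary state, every site and spin, and every $0<E\le U/2$,*

$$
\int_{|\omega|\le U/2-E}N(\omega)\,d\omega\le60\,e^{-E/70\Lambda}. \tag{8}
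$$

*Proof.* Expand $c(s)=\sum_mc_m(s)$ in powers of $T$:

$$
c_m(s)=i^m\!\!\int_{0\le s_1\le\dots\le s_m\le s}\!\![T(s_1),\dots[T(s_m),\,e^{iH_0s}c_{x\sigma}e^{-iH_0s}]\dots]\;ds_1\cdots ds_m ,
$$

with the usual oriented integrals for $s<0$. Equation (4) gives $\|c_m(s)\|\le(32\Lambda|s|)^m$.

The innermost operator has frequencies $\pm U/2$, while $T(s)$ has frequencies $0$ and $\pm U$. Hence $c_m(s)$ is a sum of terms $e^{i\omega s}p(s)$, where $\omega$ is an odd multiple of $U/2$ and $p$ is a polynomial of degree at most $m$. Now define

$$
C_n=2^{-n}\sum_{j=0}^n\binom nj\,c\Big(\frac{2\pi}{U}\big(j-\tfrac n2\big)\Big).
$$

Each exponential changes sign when $j$ increases by one. The sum therefore takes the $n$-th finite difference of each polynomial, and all orders $m<n$ cancel. With $\rho=32\pi n\Lambda/U\le1/2$, the remaining orders give $\|C_n\|\le\sum_{m\ge n}\rho^m\le2\rho^n$.

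By stationarity,

$$
\int\cos^{2n}(\pi\omega/U)\,N(\omega)\,d\omega=\langle\{C_n,C_n^\dagger\}\rangle\le8\rho^{2n}.
$$

In the window of Eq. (8) we have $\cos(\pi\omega/U)\ge2E/U$. The weight in that window is thus at most $8(16\pi n\Lambda/E)^{2n}$.

Choose $n=\lfloor E/(16\pi e\Lambda)\rfloor$, for which $\rho\le1/e$. The weight is then at most $8e^{-2n}\le8e^2e^{-E/(8\pi e\Lambda)}$, which is trivially true also for $n=0$. Equation (8) follows. $\square$

In a translation invariant state, $N(\omega)$ is the momentum average of the nonnegative function $A({\bf p},\omega)$. If $\varepsilon$ denotes the right side of Eq. (8), the weight of $A({\bf p},\omega)$ in the same window is at most $\sqrt\varepsilon$ for all but a fraction $\sqrt\varepsilon$ of the momenta.

### B. Strong coupling transformation and the Mott plateau

A small weight in the gap does not by itself fix the density, since added charge might have little overlap with a bare electron. A separate argument is needed.

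**Result 2.** *Let $g=U/2-|\mu|>0$. In the Gibbs state of $\mathcal K$ at inverse temperature $\beta$,*

$$
|\delta|\le3\,e^{-\beta g/2}+14\,e^{-g/5300\Lambda}. \tag{9}
$$

*In every ground state of $\mathcal K$ the same bound holds without the first term.*

We use the canonical transformation of Refs. [14,15], truncated at an optimal order as in Ref. [10]. The coefficients of the transformation are estimated algebraically. The lattice enters only afterwards, through Eq. (4).

*Step 1: the formal transformation.* Consider words in three letters $X_{-1},X_0,X_1$, and let $X$ be the sum of the letters. The *grade* of a word is the sum of its indices. Adjoin a symbol $G$ with $[G,w]={\rm grade}(w)\,w$, and set $X_q^\dagger=X_{-q}$ and $G^\dagger=G$.

For a formal series $a$, let $a_m$ be its part of length $m$, and let $|a_m|$ be the sum of the absolute values of its coefficients. The norm $\|a\|_*=\sum_m30^{-m}|a_m|$ is submultiplicative, and $\|X\|_*=1/10$.

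We claim that there are series of commutators $S=-S^\dagger$ and $K$, without constant terms and with $K$ of grade zero, such that

$$
e^{S}(G+X)e^{-S}=G+K,\qquad\|S\|_*\le\tfrac14,\quad\|K\|_*\le\tfrac14 . \tag{10}
$$

With $Y=[G,S]$, the identity is equivalent to

$$
Y+K=e^{{\rm ad}S}X-\sum_{j\ge2}\frac{({\rm ad}S)^{j-1}Y}{j!}.
$$

The part of length $m$ on the right involves only shorter parts of $S$ and $Y$. Define $K_m$ as its component of grade zero and $Y_m$ as the rest. Obtain $S_m$ from $Y_m$ by dividing each word by its grade. By induction, all three are sums of nested commutators, $K_m$ and $Y_m$ are self-adjoint, and $S_m^\dagger=-S_m$. Also $|S_m|\le|Y_m|$.

The partial sums $y_m=\sum_{l\le m}30^{-l}(|Y_l|+|K_l|)$ satisfy

$$
y_m\le\tfrac1{10}e^{2y_{m-1}}+\tfrac12\big(e^{2y_{m-1}}-1-2y_{m-1}\big).
$$

The right side is increasing in $y_{m-1}$ and is below $0.24$ at $y_{m-1}=1/4$. Since $y_0=0$, Eq. (10) follows.

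Now let $\pi$ be the representation $X_q\mapsto U^{-1}[T_q,\cdot\,]$, $G\mapsto U^{-1}[H_0,\cdot\,]$. For $a$ of length $m$ and $O_x$ as in Eq. (4),

$$
\|\pi(a)O_x\|\le\|a\|_*\,m!\,\eta^m,\qquad\eta=960\Lambda/U. \tag{11}
$$

Put $\alpha_m=\pi\big((e^{-S})_m\big)$. Since $S$ consists of commutators, each $\pi(S_m)$ is the commutator with an anti-Hermitian operator. Consequently

$$
\alpha_m(O^\dagger O)=\sum_{l=0}^m\alpha_l(O)^\dagger\,\alpha_{m-l}(O). \tag{12}
$$

Set $\nu=\lfloor g/(1920e\Lambda)\rfloor$. If $\nu=0$, Eq. (9) is trivial because $|\delta|\le1$. Otherwise we truncate at order $n=\nu-1$. Since $g\le U/2$, we have $\nu\eta\le1/(4e)$.

*Step 2: dressed doubly occupied and empty sites are rare.* Let $O$ be one of the operators

$$d_x=c_{x\uparrow}n_{x\downarrow},\qquad h_x=c^\dagger_{x\uparrow}(1-n_{x\downarrow}).$$

Both obey $[H_0,O]=-(U/2)O$ and change $N_e$ by one. Define

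$$
A_j=\sum_{m=0}^n\pi\big((e^{-S}K^j)_m\big)O,\qquad R_j=\pi\big(X\,(e^{-S}K^j)_n\big)O .
$$

Note that $A_{n+1}=0$. Equation (10) and $[G,K]=0$ give $(G+X)e^{-S}K^j=e^{-S}K^j(G+K)$. Applying this to $O$ and collecting all lengths up to $n$, we obtain

$$
[H,A_j]+\tfrac U2A_j=U\,(A_{j+1}+R_j). \tag{13}
$$

Equation (11) gives

$$
\|R_j\|\le\frac{e^{1/4}}{10}\,4^{-j}\,\nu!\,\eta^\nu,\qquad
\|\alpha_m(O)\|\le e^{1/4}(4e)^{-m}\quad(m\le n). \tag{14}
$$

In particular $\|A_0\|\le3/2$.

Use a common eigenbasis of $H$ and $N_e$, with energies $E_a$ and thermal probabilities $p_a$. Define $\|A\|_\beta^2=\langle A^\dagger A\rangle=\sum_{a,b}p_b|A_{ab}|^2$, which is at most $\|A\|^2$. Let $\Pi$ retain only the matrix elements with $|E_a-E_b+U/2|\ge g/2$. Equation (13) implies

$$\|\Pi A_j\|_\beta\le\frac{2U}{g}\big(\|\Pi A_{j+1}\|_\beta+\|R_j\|\big).$$

Iterating and using $2U/g\ge1$, we find

$$
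\|\Pi A_0\|_\beta\le\sum_{j=0}^n\Big(\frac{2U}g\Big)^{j+1}\|R_j\|\le\Big(\frac{1920\,\nu\Lambda}{g}\Big)^\nu\le e^{-\nu}.
$$

Every other nonzero matrix element of $A_0$ lowers $H$ by more than $U/2-g/2$ and changes $N_e$ by one. It therefore lowers $\mathcal K$ by more than $g/2$, so that $p_b\le e^{-\beta g/2}p_a$. These elements contribute at most $e^{-\beta g/2}\langle A_0A_0^\dagger\rangle$. Thus

$$
0\le\langle A_0^\dagger A_0\rangle\le\tfrac94\,e^{-\beta g/2}+e^{-2\nu}. \tag{15}
$$

In a ground state with definite $N_e$ the first term is absent, since $\mathcal K$ cannot be lowered. The doping of any other ground state is an average over such states.

*Step 3: the total charge.* By Eqs. (12) and (14),

$$
\Big\|A_0^\dagger A_0-\sum_{m=0}^n\alpha_m(O^\dagger O)\Big\|\le e^{1/2}\sum_{k\ge\nu}(k+1)(4e)^{-k}\le2e^{-\nu}. \tag{16}
$$

On each site, $n_x-1=d_x^\dagger d_x-h_x^\dagger h_x$. Every $T_q$ commutes with $N_e$, so $\alpha_m(N_e-V)=0$ for $m\ge1$. Hence, exactly,

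$$
N_e-V=\sum_x\sum_{m=0}^n\alpha_m\big(d_x^\dagger d_x-h_x^\dagger h_x\big).
$$

Equations (15) and (16) now give $|\delta|\le\frac94e^{-\beta g/2}+5e^{-\nu}$. Since $\nu>g/(1920e\Lambda)-1$, Eq. (9) follows. $\square$

## IV. Finite Hole Density

### A. Finite $D$

We now specialize to the hypercubic lattice, where $\Lambda=t^*$. Read in the opposite direction, Result 2 locates the chemical potential of a doped system. If a ground state of $\mathcal K$ has doping $\delta\ne0$, then

$$
|\mu|\ge\frac U2-5300\,t^*\ln\frac{14}{|\delta|}. \tag{17}
$$

At fixed doping, the Fermi level can lie only a distance of order $t^*$ inside the atomic gap, however large $U$ and $D$ may be.

Result 1 holds unchanged in the doped state. For each $0<w\le1$, any part of the spectrum between $\pm U/2$ that carries weight $w$ must reach to within $70\,t^*\ln(60/w)$ of one of these two levels. The limit applies at all dopings and temperatures. In this sense the two observations of Ref. [2] on doping, the jump of $\mu$ and the absence of new states deep in the gap, hold at strong coupling in every dimension.

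The scale $t^*$ in Eq. (17) cannot be reduced.

**Result 3.** *On the hypercubic lattice, if $U\ge100\,t^*$ and $0\le g\le t^*/4$, every ground state of $\mathcal K$ has $|\delta|\ge1/200$.*

*Proof.* By particle-hole symmetry we may assume $\mu\le0$. Fill the lower half of the spin-up band and leave the spin-down band empty. This state has

$$\langle\mathcal K\rangle/V=\tfrac12\big(g-\overline{|\epsilon_{\bf p}|}\big).$$

Hölder's inequality and Eq. (3) give

$$\overline{|\epsilon_{\bf p}|}\ge\big(\overline{\epsilon_{\bf p}^2}\big)^{3/2}\big(\overline{\epsilon_{\bf p}^4}\big)^{-1/2}\ge t^*/\sqrt3.$$

The ground state energy per site is therefore below $-0.163\,t^*$.

For a lower bound, let $p_x=\langle(n_x-1)^2\rangle$, and let $p$ be its site average. Then $p\ge|\delta|$. The sum $T_{(x)}$ of the hopping terms that touch $x$ couples each $c_{x\sigma}$ to a single normalized fermion mode with amplitude $t^*$. Its norm is thus at most $2t^*$. It also changes the parity of $n_x$, so $|\langle T_{(x)}\rangle|\le4t^*\sqrt{p_x}$.

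Since $T=\frac12\sum_xT_{(x)}$, it follows that

$$
\frac{\langle\mathcal K\rangle}V\ge g|\delta|+\frac U2(p-|\delta|)-2t^*\sqrt p\;\ge\;-2t^*\sqrt{|\delta|}-\frac{2t^{*2}}U .
$$

In the last step we used $\sqrt p\le\sqrt{|\delta|}+\sqrt{p-|\delta|}$ and minimized over $p$. Comparing the two bounds gives $2\sqrt{|\delta|}\ge0.143$. $\square$

Together, Eq. (17) and Result 3 show that at large $U/t^*$ the doping reaches $1/200$ at $|\mu|=U/2-\kappa t^*$. The number $\kappa$ lies between two positive constants that depend on neither $D$ nor $U$.

### B. $D=\infty$

The bounds contain no reference to $D$. They therefore pass to every limit of lattice states taken as $D\to\infty$ at fixed $t^*$, with the window in Eq. (8) understood as open. This holds whether or not the limiting state is antiferromagnetic. In the paramagnetic $D=\infty$ solution, doping is known to create states at a finite distance from the band edge [16]. Equation (8) allows such states, but only within a distance of order $t^*$ from the atomic level. At half-filling, a resonance at the center of the gap can have a weight of at most $60\,e^{-U/140t^*}$, in the limit of small width.

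The improvement over earlier bounds is clearest for $U=tZ^a$ with $1/2<a<1$. As $Z\to\infty$, the ratio of $U$ to the free bandwidth $2Zt$ tends to zero, and the estimates of Refs. [8,10] give no information. Nevertheless, for any fixed $\theta<1$, both the weight in $|\omega|\le\theta U/2$ and the ground state doping for $|\mu|\le\theta U/2$ are $O\big(\exp[-c\,Z^{a-1/2}]\big)$, with $c>0$ depending only on $\theta$.

Finally, the right side of Eq. (8) cannot be replaced by zero. The fully polarized half-filled state is an eigenstate of $H$. Its majority-spin density of states is the noninteracting one shifted to $-U/2$, which tends to a Gaussian of width $t^*$ as $D\to\infty$. Its tail crosses the whole gap. The same example shows that $t^*$ in Eq. (8) cannot be replaced by any asymptotically smaller scale. A strict gap at $U$ of order $t^*$ would thus have to rely on more than stationarity, presumably on the antiferromagnetic order of the ground state.

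## V. Conclusions

We have shown that the separation of the Hubbard bands and the Mott plateau are controlled by $U/t^*$, with exponentially small corrections that are uniform in the dimension and the volume. The bound on the spectral weight holds at all temperatures and fillings, and both bounds allow frustrated hopping. The coupling needed is lower by a factor of order $\sqrt Z$ than in previous rigorous work, and this order is optimal. The reason is that an odd fermionic operator can be estimated through its anticommutator, which forces two hopping paths to meet and yields a square root of the number of paths.

The constants have not been optimized, and Eq. (8) is informative only for $E$ above roughly $300\,t^*$. A strict gap on the cubic lattice at the couplings of Ref. [2], a strict gap at $U$ of order $t^*$ in large finite $D$, and the existence of a quasiparticle pole with finite residue are not settled here.
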